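\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\Dau}{\mathfrak{Dau}}
\newcommand{\pDau}{\mathfrak{pDau}}
\newcommand{\oct}{\mathfrak{oct}}
\newcommand{\roct}{\mathfrak{rig}\text{-}\mathfrak{oct}}
\newcommand{\cofN}{\operatorname{cof}\mathcal{N}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
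\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Transfinite Daugavet indices of Lipschitz spaces and of dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the transfinite Daugavet index of $\Lip(M)$, and its perfect version, for every metric space $M$. The two indices always agree. For a length space, their value is the cofinality $\cofN$ of the null ideal if almost shortest paths are unable to avoid some rectifiable curve. Otherwise it is $2^\lambda$, where $\lambda$ is the least infinite density of a closed set which they are unable to avoid. In particular, the index of $\Lip(\R^n)$ is the continuum for $n\geq 2$, whereas it is $\cofN$ for $n=1$. We also construct a dual Daugavet space without the $\omega$-Daugavet property, show that the transfinite Daugavet properties do not pass to infinite $\ell_\infty$-sums, and determine all the pairs of values that the two indices can take. This answers the four questions on Banach spaces posed by Avil\'es, Langemets, Mart\'in and Rueda Zoca.
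\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} if all rank-one operators $T$ on $X$ satisfy the \emph{Daugavet equation} $\|\mathrm{Id}+T\|=1+\|T\|$. Geometrically, each slice of the unit ball has to contain vectors at distance almost $2$ from any prescribed point of the sphere. The monograph \cite{kmrw} gives an account of the theory. Avil\'es, Langemets, Mart\'in and Rueda Zoca \cite{almr} proposed to grade this property by counting how many points can be prescribed at once.

\begin{definition}[\cite{almr}]
Let $\kappa$ be a cardinal. A Banach space $X$ has the \emph{$\kappa$-Daugavet property} if, whenever $Y\subseteq S_X$, $|Y|\leq\kappa$ and $\eps>0$, each slice of $B_X$ contains some $x$ with $\|y+x\|>2-\eps$ for all $y\in Y$. It has the \emph{$\kappa$-perfect Daugavet property} if one can even get $\|y+x\|=2$ for all $y\in Y$. The least cardinals for which these properties fail are denoted by $\Dau(X)$ and $\pDau(X)$.
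\end{definition}

Asking only for $x\in S_X$ with $\|y\pm x\|>2-\eps$, or with $\|y\pm x\|=2$, one gets $\kappa$-octahedrality and $\kappa$-rigid octahedrality \cite{cll}. The corresponding indices are $\oct(X)$ and $\roct(X)$.

The indices $\Dau$ and $\pDau$ are determined in \cite{almr} for $C(K)$, $L_1(\mu)$ and $L_\infty(\mu)$ spaces. Much less is known for the spaces $\Lip(M)$ of Lipschitz functions. After the work of Ivakhno, Kadets and Werner \cite{ikw}, it was shown in \cite[Theorem 3.5]{gpr} that, for complete $M$, the space $\Lip(M)$ has the Daugavet property exactly when $M$ is a length space. In that case $\Lip(M)$ is $\omega$-rigid octahedral \cite[Theorem 5.2]{cll}, and it has the $\omega$-perfect Daugavet property \cite[Theorem 10.1]{almr}. All these results concern countably many functions. Question 11.2 of \cite{almr} asks whether $\Dau(\Lip(M))$ can be read from the geometry of $M$, and whether it always equals $\pDau(\Lip(M))$. Our main result answers both parts affirmatively, by means of an explicit formula. Throughout, paths are parametrised by arc length, and a \emph{curve} is the image of a path.

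\begin{definition}
Let $M$ be a length space with at least two points. A closed set $\Gamma\subseteq M$ is \emph{avoidable} if, for all $x,y\in M$ and $\eps>0$, some path from $x$ to $y$ has length less than $d(x,y)+\eps$ and spends time less than $\eps$ in $\Gamma$. Let $\lambda(M)$ be the least infinite cardinal $\lambda$ such that some closed set of density at most $\lambda$ is unavoidable, and put
$$\theta(M)=\begin{cases}\cofN&\text{if some curve in $M$ is unavoidable,}\\ 2^{\lambda(M)}&\text{otherwise.}\end{cases}$$
\end{definition}

Here $\cofN$ is the cofinality of the ideal of Lebesgue null sets. The set $M$ itself is unavoidable, so $\lambda(M)\leq\dens(M)$. Avoidability is a weak form of the metric removability of \cite{kkr} and of the permeability of \cite{ls}.

\begin{theorem}\label{thm:main}
Let $M$ be a length space with at least two points and let $X=\Lip(M)$. Then
$$\pDau(X)=\Dau(X)=\roct(X)=\oct(X)=\theta(M).$$
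\end{theorem}

This settles the case of every metric space. Indeed, $\Lip(M)$ does not change when $M$ is completed, and if the completion is not a length space then $\pDau=\Dau=1$ by \cite{gpr}. For $M=[0,1]$ the value $\cofN$ was obtained in \cite[Proposition 5.4]{almr} from the results of \cite{burke,ckp} on the measure algebra. The theorem shows that this is the smallest possible value for a length space and that it reflects a one-dimensional feature of $M$. On convex sets of higher dimension the indices are as large as the size of the space allows.

\begin{corollary}\label{cor:convex}
Let $C$ be a convex subset of a normed space, not contained in a line. Then the four indices of $\Lip(C)$ are equal to $\dens(\Lip(C))=2^{\dens(C)}$. Consequently, the Daugavet equation holds for every operator on $\Lip(C)$ whose range has smaller density than $\Lip(C)$.
\end{corollary}

We also answer the other three questions on Banach spaces in \cite{almr}. Question 11.4 asks for a space isometric to a dual with $\Dau(X)=\omega$. Question 11.1 asks whether the indices of an $\ell_\infty$-sum are the minima of those of the summands.

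\begin{theorem}\label{thm:dual}\leavevmode
\begin{enumerate}
\item There is a separable Banach space $E$ with $\Dau(E^*)=\omega$.
\item For every cardinal $\kappa$ there is a sequence of dual spaces with the $\kappa$-perfect Daugavet property whose $\ell_\infty$-sum fails the $\omega$-Daugavet property.
\end{enumerate}
\end{theorem}

Question 11.3 asks whether $\pDau(X)>1$ forces $\pDau(X)\geq\omega$, as happens for $\Dau(X)$. It does not. In fact, for Daugavet spaces the only restrictions on the two indices are $\pDau(X)\leq\Dau(X)$ and $\Dau(X)\geq\omega$.

\begin{theorem}\label{thm:pairs}
Let $1\leq\mu\leq\kappa$ be cardinals, with $\kappa$ infinite. Then there is a Banach space $X$ with $\pDau(X)=\mu$ and $\Dau(X)=\kappa$.
\end{theorem}

Section~\ref{sec:upper} contains the upper estimate in Theorem~\ref{thm:main}. It is obtained from distance functions for a metric in which travelling outside an unavoidable set is slightly cheaper.

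The lower estimate takes Sections~\ref{sec:pairs}--\ref{sec:lower}. As in \cite{ikw} and \cite{almr}, we perturb a given function on small balls. For countably many functions, each function can be given its own balls. This is impossible for uncountably many functions on a separable space, so the balls have to be shared, and also nested. In Section~\ref{sec:pairs} we show that the Lipschitz norm is computed on countably many well separated families of pairs of points. The proof uses the well-ordering device of Davies \cite{davies}, and it allows us to treat one pair at a time. In Section~\ref{sec:balls} we choose the balls for one pair. Along a single path this is a problem about slaloms, which leads to $\cofN$. Along $\lambda$ separated paths it is a problem about independent families, which leads to $2^\lambda$. The perturbations are assembled in Section~\ref{sec:lower}.

Theorem~\ref{thm:dual} is proved in Section~\ref{sec:dual} by adding up spaces in which the Daugavet property is less and less uniform. This scheme is due to Kadets and Werner \cite{kw}, whose summands are subspaces of $L_1$. Ours are explicit weak$^*$ closed subspaces of $L_\infty$. For octahedrality, a related example was recently given by Rueda Zoca \cite{rz}: a space which is $n$-rigid octahedral for all finite $n$ and is not $\omega$-octahedral. Theorem~\ref{thm:pairs} is proved in Section~\ref{sec:range}, and Section~\ref{sec:remarks} collects some remarks and questions.

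\section{Notation and preliminary results}

\subsection{Banach spaces}
All Banach spaces are real, and $B_X$, $S_X$ denote the closed unit ball and the unit sphere of $X$. The Daugavet property implies $\Dau(X)\geq\omega$ \cite[Lemma 3.1.14]{kmrw}. If $\pDau(X)$ is infinite, then clearly
\begin{equation}\label{eq:order}
\pDau(X)\leq\Dau(X)\leq\oct(X),\qquad \pDau(X)\leq\roct(X)\leq\oct(X).
\end{equation}
A slice is relatively open in $B_X$ and has convex complement in $B_X$. So, to show that a set $G\subseteq B_X$ meets every slice, it suffices to approximate each point of the open unit ball by averages of elements of $G$.

\subsection{Length spaces}
We regard $\Lip(M)$ as the space of real Lipschitz functions on $M$ modulo constants. Thus $\|f\|$ is the Lipschitz constant of $f$, and $\|f\|_E$ will be the Lipschitz constant of $f|_E$. By McShane's theorem, functions extend from subsets with the same Lipschitz constant. Balls $B(z,r)$ are open. We write $\Ha$ for the one-dimensional Hausdorff measure, and $|A|$ for the Lebesgue measure of a set $A\subseteq\R$.

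For a path $\gamma\colon[0,L(\gamma)]\to M$ from $x$ to $y$ and a Borel set $E\subseteq M$, put
$$e(\gamma)=L(\gamma)-d(x,y),\qquad T_\gamma(E)=|\gamma^{-1}(E)|.$$
We call $e(\gamma)$ the \emph{excess} of $\gamma$. The space $M$ is a \emph{length space} if any two points are joined by paths of arbitrarily small excess. Completeness is not assumed. Every path satisfies $d(\gamma(t),\gamma(t'))/|t-t'|\to1$ as $t'\to t$, for almost every $t$ \cite[Section 2.7]{bbi}.

\begin{lemma}\label{lem:basic}
Let $\gamma$ be a path from $x$ to $y$ and let $E,E_1,E_2,\dots$ be Borel sets.
\begin{enumerate}
\item If $f$ is Lipschitz, then $|(f\circ\gamma)'|\leq\|f\|_E$ almost everywhere on $\gamma^{-1}(E)$.
\item $T_\gamma(\bigcup_nE_n)\leq\sum_n\diam E_n+e(\gamma)$. Hence $T_\gamma(E)\leq\Ha(E)+e(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compute the derivative at the non-isolated points of $\gamma^{-1}(E)$. For (2), the function $t\mapsto d(x,\gamma(t))$ is $1$-Lipschitz and its range contains $[0,d(x,y)]$. It maps $\gamma^{-1}(E_n)$ into a set of diameter at most $\diam E_n$. It maps the remaining times into a set of measure at most $L(\gamma)-T_\gamma(\bigcup_nE_n)$. The sum of these bounds is therefore at least $d(x,y)$.
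\end{proof}

\subsection{Set theory}
We work in ZFC, where $\omega_1\leq\cofN\leq\mathfrak c$. Three classical results will be used.
\begin{enumerate}
\item[(S1)] (Cicho\'n, Kamburelis and Pawlikowski \cite{ckp}.) There are $\cofN$ subsets of $\R$ of positive measure such that each set of positive measure contains one of them up to a null set.
\item[(S2)] (Bartoszy\'nski; see \cite[Section 2.3]{bj} or \cite[Section 5]{blass}.) Let $(N_n)$ be a sequence in $\N$. Suppose that we are given fewer than $\cofN$ sequences $(S_n)$, where each $S_n\subseteq\N$ has at most $N_n$ elements. Then there is a sequence $(r_n)$ in $\N$ such that, for each of them, $r_n\notin S_n$ for infinitely many $n$.
\item[(S3)] (Hewitt, Marczewski and Pondiczery; see \cite[Theorem 2.3.15]{eng}.) Let $\lambda$ be infinite and let $Z$ be a finite set with at least two elements. There is a family $\mathcal C$ of $2^\lambda$ functions $\lambda\to Z$ such that, for distinct $c_1,\dots,c_n\in\mathcal C$ and arbitrary $z_1,\dots,z_n\in Z$, some $\iota<\lambda$ satisfies $c_k(\iota)=z_k$ for all $k$.
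\end{enumerate}

In Sections~\ref{sec:upper}--\ref{sec:lower}, $M$ is a length space with at least two points and $X=\Lip(M)$.

\section{Unavoidable sets and the upper estimate}\label{sec:upper}

For a closed set $\Gamma\subseteq M$ and $0<s\leq1/2$, define
$$d^\Gamma_s(x,y)=\inf\bigl\{(1-s)L(\gamma)+sT_\gamma(\Gamma)\colon \gamma\text{ is a path from $x$ to $y$}\bigr\}.$$
We refer to the quantity being minimised as the \emph{cost} of $\gamma$. The function $d_s^\Gamma$ is a metric between $(1-s)d$ and $d$, and it increases with $\Gamma$. We say that $\Gamma$ is \emph{$s$-tight} if $d_s^\Gamma(x,y)>(1-s/16)\,d(x,y)$ for some $x,y\in M$.

\begin{lemma}\label{lem:tight}\leavevmode
\begin{enumerate}
\item An unavoidable closed set is $s$-tight for all sufficiently small $s$.
\item If $\Gamma_1,\dots,\Gamma_n$ are pairwise disjoint compact sets and none of them is $s$-tight, then their union is not $s$-tight.
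\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma$ be unavoidable, and put
$$m(x,y)=\sup_{\eta>0}\ \inf\{T_\gamma(\Gamma)\colon\gamma\text{ goes from $x$ to $y$},\ e(\gamma)<\eta\},\qquad q=\sup_{x\neq y}\frac{m(x,y)}{d(x,y)}\leq1.$$
We claim that $m(x,y)\leq q\,m(x,y)$. Given $\eta>0$, take $\gamma$ from $x$ to $y$ with $e(\gamma)<\eta$ and $T_\gamma(\Gamma)<m(x,y)+\eta$. Cover the compact set $\gamma^{-1}(\Gamma)$ by disjoint closed subintervals $I_1,\dots,I_n$ of $[0,L(\gamma)]$, of total length less than $m(x,y)+\eta$. Replace $\gamma|_{I_k}$ by a path with the same endpoints, with excess less than $\eta/n$, which spends time less than $q|I_k|+\eta/n$ in $\Gamma$. The new path has excess less than $2\eta$ and spends time less than $q(m(x,y)+\eta)+\eta$ in $\Gamma$. Letting $\eta\to0$ proves the claim.

Since $\Gamma$ is unavoidable, $m$ is not identically zero, so $q=1$. Hence there are $x\neq y$, $0<a<1/16$ and $\eta>0$ such that each path from $x$ to $y$ with excess less than $\eta$ spends time at least $(1-a)d(x,y)$ in $\Gamma$. Such a path has cost at least $(1-sa)d(x,y)$. Any other path from $x$ to $y$ has cost at least $(1-s)(d(x,y)+\eta)$, which exceeds $d(x,y)$ for small $s$.

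(2) Let $\Gamma$ be the union. If $d(x,y)>0$ is small enough, then $B(x,3d(x,y))$ misses all the sets but one, say $\Gamma_k$. The cost of a path is at least half its length, so the paths which almost realise $d_s^{\Gamma_k}(x,y)$ stay in this ball. Therefore
$$d_s^\Gamma(x,y)\leq d_s^{\Gamma_k}(x,y)\leq(1-s/16)\,d(x,y).$$
The required smallness of $d(x,y)$ is uniform. So the inequality between the first and last terms extends to all $x,y$, by subdividing paths of small excess.
\end{proof}

The next lemma says that, to prevent $g$ from being almost $L$-orthogonal to a suitable function, it is enough to know $g$ roughly on a tight set.

\begin{lemma}\label{lem:witness}
Let $\Gamma$ be $s$-tight and let $\psi\in X$ with $\|\psi\|\leq2$. Then there is $f\in S_X$ such that $\|f+g\|\leq2-s/8$ for every $g\in B_X$ with $\|g-\psi\|_\Gamma\leq1/4$.
\end{lemma}

\begin{proof}
Put $t=s/4$. For a suitable $x$, the function $\varphi=d_s^\Gamma(x,\cdot)$ satisfies $\|\varphi\|>1-t/4$. Suppose that $k$ vanishes on $\Gamma$ and $\|k\|\leq s$. Along any path $\gamma$, the increment of $\varphi$ is at most $(1-s)L(\gamma)+sT_\gamma(\Gamma)$ in absolute value. By Lemma~\ref{lem:basic}(1), that of $k$ is at most $s(L(\gamma)-T_\gamma(\Gamma))$. As $M$ is a length space, it follows that $\|\pm\varphi+k\|\leq1$.

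Choose the sign in $F=\pm\varphi-t\psi$ so that $\|F\|\geq\|\varphi\|$, and put $f=F/\|F\|$. Given $g$ as in the statement, McShane's theorem gives $g-\psi=k+v$, where $\|v\|\leq1/4$ and $k$ vanishes on $\Gamma$. Then $\|tk\|\leq s$, and so
$$\|F+tg\|=\|\pm\varphi+tk+tv\|\leq1+t/4.$$
With $b=t/\|F\|\leq1$ we obtain
$$\|f+g\|\leq\|f+bg\|+1-b=1+\frac{\|F+tg\|-t}{\|F\|}\leq1+\frac{1-3t/4}{1-t/4}\leq2-\frac t2.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:upper}
$\oct(X)\leq\theta(M)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:witness}, it suffices to find one number $s$ and at most $\theta(M)$ pairs $(\Gamma,\psi)$, with $\Gamma$ $s$-tight and $\|\psi\|\leq2$, such that each $g\in B_X$ satisfies $\|g-\psi\|_\Gamma\leq1/4$ for one of the pairs.

Suppose first that all curves are avoidable. Take an unavoidable closed set $\Gamma$ of density at most $\lambda(M)$. It is $s$-tight for some $s$. There are at most $2^{\lambda(M)}$ functions on $\Gamma$ which are $1$-Lipschitz, and we let $\psi$ run over one $1$-Lipschitz extension of each of them.

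Suppose now that the image $\Gamma$ of a path $\sigma$ is unavoidable. Note that $\Ha(\Gamma)<\infty$.

\emph{Step 1. There are $s$ and a Borel set $\Gamma_0\subseteq\Gamma$ with $\Ha(\Gamma_0)>0$ such that all compact subsets of $\Gamma_0$ of positive measure are $s$-tight.} Suppose not, and fix $\eps>0$. For each $n\geq2$, a maximal disjoint family of compact subsets of $\Gamma$ which have positive measure and are not $1/n$-tight covers almost all of $\Gamma$. By Lemma~\ref{lem:tight}(2), we get a compact set $E_n\subseteq\Gamma$ which is not $1/n$-tight and has $\Ha(\Gamma\setminus E_n)<2^{-n}\eps$. The set $E=\bigcap_nE_n$ is not $1/n$-tight for any $n$, so it is avoidable by Lemma~\ref{lem:tight}(1). Any two points are thus joined by a path $\gamma$ with $e(\gamma)<\eps$ and $T_\gamma(E)<\eps$. Lemma~\ref{lem:basic}(2) gives $T_\gamma(\Gamma\setminus E)<2\eps$. Hence $\Gamma$ is avoidable, a contradiction.

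\emph{Step 2.} The set $\sigma^{-1}(\Gamma_0)$ has positive measure, because $\sigma$ is $1$-Lipschitz. For almost every $t$ there is $n$ such that $d(\sigma(t),\sigma(t'))\geq|t-t'|/2$ whenever $|t-t'|\leq1/n$. Fixing $n$ and passing to a subset of small diameter, we find a compact set $I_0\subseteq\sigma^{-1}(\Gamma_0)$ of positive measure with
$$d(\sigma(t),\sigma(t'))\geq|t-t'|/2\qquad(t,t'\in I_0).$$
Let $\tau$ be a $2$-Lipschitz function on $M$ with $\tau(\sigma(t))=t$ on $I_0$. By (S1), there is a family $\mathcal A$ of at most $\cofN$ compact subsets of $I_0$ of positive measure such that every compact subset of $I_0$ of positive measure contains a member of $\mathcal A$. (To get true inclusions, shrink the sets to compact ones which are the supports of the Lebesgue measure restricted to them.) For $A\in\mathcal A$ we have $\Ha(\sigma(A))\geq|A|/2>0$, so $\sigma(A)$ is $s$-tight.

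We claim that the pairs $(\sigma(A),a\tau)$, with $A\in\mathcal A$ and $a\in[-1,1]$ rational, are as required. Let $g\in B_X$. For almost every $t$ there are a rational $a\in[-1,1]$ and $n\in\N$ such that
$$|g(\sigma(t'))-g(\sigma(t))-a(t'-t)|\leq|t'-t|/8\quad\text{whenever }|t'-t|\leq1/n.$$
The same $a$ and $n$ work on a compact subset of $I_0$ of positive measure and diameter at most $1/n$. This subset contains some $A\in\mathcal A$, and then $\|g-a\tau\|_{\sigma(A)}\leq1/4$.
\end{proof}

\section{Separated norming families of pairs}\label{sec:pairs}

We say that a set $P$ of pairs of points of $M$ is \emph{separated at scale $\ell>0$} if $\ell\leq d(x,y)<2\ell$ for all $(x,y)\in P$, and the balls $B(x,3\ell)$ corresponding to different pairs $(x,y)\in P$ are disjoint. The following result is trivial for separable $M$, where singletons can be used.

\begin{proposition}\label{prop:pairs}
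There is a countable collection $\mathcal P$ of sets of pairs, each $P\in\mathcal P$ separated at some scale $\ell(P)$, such that for every $f\in X$
$$\|f\|=\sup\left\{\frac{f(y)-f(x)}{d(x,y)}\colon(x,y)\in P,\ P\in\mathcal P\right\}.$$
\end{proposition}

\begin{proof}
For $a,b\in M$ and $n\in\N$, fix a path $\gamma_{a,b,n}$ from $a$ to $b$ with excess less than $1/n$. For $A\subseteq M$, let $Y(A)$ be the smallest set which contains $A$ and which contains $\gamma_{a,b,n}(q)$ whenever it contains $a$ and $b$, for all $n$ and all rational $q$ in the domain. Then $Y(F)$ is countable for finite $F$, and $Y(A)$ is the directed union of the sets $Y(F)$ with $F\subseteq A$ finite.

Fix a well-ordering $\prec$ of $M$. For distinct finite sets, write $F'<F$ if the $\prec$-largest element of $F\triangle F'$ belongs to $F$. This is a well-ordering, as one sees by coding finite sets of ordinals by Cantor normal forms. For $a\in F$, let
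$$A_{F,a}=\{b\in F\colon a\prec b\}\cup\{b\in M\colon b\prec a\}.$$
Then $F'<F$ if and only if $F'\subseteq A_{F,a}$ for some $a\in F$. In particular, the closed set
$$W_F=\bigcup_{a\in F}\overline{Y(A_{F,a})}$$
contains $Y(F')$ for all $F'<F$.

Enumerate as $(x_{F,n},y_{F,n})$ the countably many pairs $(x,y)$ of distinct points of $Y(F)$ with $\dist(x,W_F)>6d(x,y)$. For $n\in\N$ and $k\in\mathbb Z$, let $P_{n,k}$ consist of those pairs $(x_{F,n},y_{F,n})$, with $F$ arbitrary, whose two points are at a distance in $[2^k,2^{k+1})$. If $F'<F$ both contribute to $P_{n,k}$, then $x_{F',n}\in W_F$, so $d(x_{F,n},x_{F',n})>6\cdot2^k$. Hence $P_{n,k}$ is separated at scale $2^k$. Let $\mathcal P$ be the collection of the non-empty sets $P_{n,k}$.

Let $0\leq\beta<\|f\|$, and let $F$ be the first finite set with $\|f\|_{Y(F)}>\beta$. By minimality, $f$ is $\beta$-Lipschitz on each of the finitely many sets $\overline{Y(A_{F,a})}$. By Lemma~\ref{lem:basic}(1), every path $\gamma$ satisfies $(f\circ\gamma)'\leq\beta$ almost everywhere on $\gamma^{-1}(W_F)$. On the other hand, there are $a,b\in Y(F)$ and $n$ such that $f(b)-f(a)>\beta L(\gamma)$ for $\gamma=\gamma_{a,b,n}$. So there is $t\in(0,L(\gamma))$ with $(f\circ\gamma)'(t)>\beta$ and $\gamma(t)\notin W_F$. For rationals $q<t<q'$ close to $t$, the points $x=\gamma(q)$ and $y=\gamma(q')$ of $Y(F)$ satisfy
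$$f(y)-f(x)>\beta(q'-q)\geq\beta d(x,y),\qquad\dist(x,W_F)>6d(x,y).$$
Thus $(x,y)$ belongs to a member of $\mathcal P$.
\end{proof}

\section{Balls shared by many functions}\label{sec:balls}

In this section we fix distinct points $x,y\in M$ and write $D=d(x,y)$. We first show that, when all curves are avoidable, there are many well separated paths between them.

\begin{lemma}\label{lem:parallel}
Suppose that all curves are avoidable. Let $\lambda=\lambda(M)$ and $0<\eta<D/2$. Then there are paths $\gamma_\iota$ from $x$ to $y$ and pairwise disjoint open sets $U_\iota$, for $\iota<\lambda$, such that $e(\gamma_\iota)<\eta$ and $T_{\gamma_\iota}(M\setminus U_\iota)<2\eta$.
\end{lemma}

\begin{proof}
We first choose paths $\gamma_\iota$ from $x$ to $y$ by recursion. Let $Z_\iota$ be the closure of the union of the images of the earlier paths. If $\iota$ is finite, then $Z_\iota$ is empty or a curve. If $\iota$ is infinite, then $Z_\iota$ has density at most $|\iota|<\lambda$. In both cases it is avoidable, so we can choose $\gamma_\iota$ with $e(\gamma_\iota)<\eta$ and $T_{\gamma_\iota}(Z_\iota)<\eta$. For small $\rho_\iota>0$, the set $C_\iota$ of points of $\gamma_\iota$ at distance at least $\rho_\iota$ from $Z_\iota$ satisfies $T_{\gamma_\iota}(M\setminus C_\iota)<\eta$. Sets $C_\iota$ with $\rho_\iota\geq\rho$ are at distance at least $\rho$ from each other.

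If $\lambda$ has uncountable cofinality, then $\rho_\iota\geq\rho$ for some $\rho>0$ and $\lambda$ many $\iota$. We keep these indices and let $U_\iota$ be the open $\rho/3$-neighbourhood of $C_\iota$.

Otherwise, write $\lambda=\sum_{n\geq1}\lambda_n$. Here $\lambda_n=1$ if $\lambda=\omega$, and the $\lambda_n$ are infinite cardinals below $\lambda$ if $\lambda>\omega$. Let $\mathcal U$ be a uniform ultrafilter on $\lambda$, that is, one whose members all have cardinality $\lambda$. Put $\nu(E)=\lim_{\mathcal U}T_{\gamma_\iota}(E)$. This is a finite and finitely additive measure on the Borel sets.

We construct sets $I_n\subseteq\lambda$ of cardinality $\lambda_n$ and open sets $V_n$ with $\nu(\overline{V_n})<2^{-n}\eta$. At step $n$, the set
$$H_n=\Bigl\{\iota<\lambda\colon T_{\gamma_\iota}\Bigl(\bigcup\nolimits_{k<n}\overline{V_k}\Bigr)<\eta\Bigr\}$$
belongs to $\mathcal U$, so it has cardinality $\lambda$. Fix an integer $q>2^n\nu(M)/\eta$. We can find $q$ disjoint subsets of $H_n$, each of cardinality $\lambda_n$, on whose union the numbers $\rho_\iota$ have a lower bound $\rho>0$. For each of these subsets, form the open $\rho/3$-neighbourhood of the union of the corresponding $C_\iota$. These $q$ open sets have disjoint closures, so one of the closures has $\nu$-measure less than $2^{-n}\eta$. Let $V_n$ be that open set and $I_n$ the corresponding set of indices. For $\iota\in I_n$, put
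$$U_\iota=\{w\in M\colon\dist(w,C_\iota)<\rho/3\}\setminus\bigcup\nolimits_{k<n}\overline{V_k}.$$
The sets $I_n$ are disjoint, because $T_{\gamma_\iota}(V_k)>D-\eta>\eta$ for $\iota\in I_k$. The sets $U_\iota$ are disjoint and $T_{\gamma_\iota}(M\setminus U_\iota)<2\eta$. It remains to reindex $\bigcup_nI_n$ by $\lambda$.
\end{proof}

Let $f\in B_X$ and let $\gamma$ be a path from $x$ to $y$. The function $1-(f\circ\gamma)'$ is non-negative, with integral $\Delta=L(\gamma)-(f(y)-f(x))$. By Markov's inequality, the set
\begin{equation}\label{eq:steep}
A(f,\gamma)=\{t\colon(f\circ\gamma)'(t)\geq1-100\Delta/D\}
\end{equation}
covers $[0,L(\gamma)]$ except for a set of measure at most $D/100$.

Given a family $\B$ of balls, with specified centres and radii, we write $\B/a$ for the union of the balls $B(z,r/a)$ with $B(z,r)\in\B$.

\begin{definition}
Let $N\in\N$. The family $\B$ \emph{$N$-catches $f$ at $(x,y)$} if there is a path $\gamma$ from $x$ to $y$ with
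$$e(\gamma)\leq\frac D{N^2}\qquad\text{and}\qquad\bigl|A(f,\gamma)\cap\gamma^{-1}(\B/N)\bigr|\geq\frac D{4N}.$$
\end{definition}

\begin{proposition}\label{prop:catch}
Let $\mathcal F\subseteq B_X$ have cardinality less than $\theta(M)$, let $N_n\geq10$ be integers and let $\delta_n>0$. Then there are families $\B_n$ of pairwise disjoint balls, with centres in $B(x,D)$ and radii at most $\delta_n$, such that for every $f\in\mathcal F$ the family $\B_n$ $N_n$-catches $f$ at $(x,y)$ for infinitely many $n$.
\end{proposition}

\begin{proof}
We use the following construction. Let $\gamma$ be a path from $x$ to $y$, let $m$ be a multiple of $2N$ and put $s=D/m$. For $0\leq k\leq m$, let $t_k$ be the first time at which $d(x,\gamma(t_k))=ks$. For $k<m$ put
$$z_k=\gamma(t_k),\qquad J_k=[t_k,t_k+s).$$
Since $t_{k+1}\geq t_k+s$, the $J_k$ are disjoint subintervals of $[0,L(\gamma)]$ of total length $D$. Also $\gamma(J_k)\subseteq B(z_k,s)$ and $d(z_k,z_{k'})\geq|k-k'|s$. So the balls $B(z_k,Ns)$, with $k$ in a fixed residue class modulo $2N$, are pairwise disjoint.

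\emph{Case 1: $\theta(M)=\cofN$.} Fix $n$, write $N=N_n$, and fix $\gamma$ with $e(\gamma)\leq D/N^2$. For a rapidly increasing sequence $m_1<m_2<\cdots$ of multiples of $2N$, perform the construction with $m=m_r$. Let $\B_{n,r}$ be the family of the balls $B(z_k,Ns)$ with $k\equiv0\pmod{2N}$, and let $E_r$ be the union of the corresponding intervals $J_k$. Thus $|E_r|=D/(2N)$ and $\gamma(E_r)\subseteq\B_{n,r}/N$.

The left endpoints of the intervals forming $E_r$ are at least $2Ns$ apart. So every interval $I$ satisfies $|I\cap E_r|\leq|I|/(2N)+2D/m_r$. Each $E_r$ is a finite union of intervals. We can therefore choose the $m_r$ so that all radii are at most $\delta_n$ and
$$|E_r\cap E_{r'}|\leq\frac D{2N^2}\qquad(r\neq r').$$
For $f\in\mathcal F$, let $S_n(f)$ be the set of those $r$ for which $\B_{n,r}$ does not $N$-catch $f$. If $r\in S_n(f)$, then $|E_r\setminus A(f,\gamma)|>D/(4N)$. Suppose that $R\subseteq S_n(f)$ has $q\geq1$ elements. Integrating $\sum_{r\in R}\chi_{E_r}$ over the complement of $A(f,\gamma)$ and using the Cauchy--Schwarz inequality, we get
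$$\Bigl(\frac{qD}{4N}\Bigr)^2\leq\frac D{100}\Bigl(\frac{qD}{2N}+\frac{q^2D}{2N^2}\Bigr).$$
This gives $q<N$. Hence $S_n(f)$ has at most $N_n$ elements. By (S2), there is a sequence $(r_n)$ such that, for each $f\in\mathcal F$, we have $r_n\notin S_n(f)$ infinitely often. Take $\B_n=\B_{n,r_n}$.

\emph{Case 2: all curves are avoidable.} Fix $n$, and write $N=N_n$ and $\lambda=\lambda(M)$. We shall find one family which $N$-catches all members of $\mathcal F$. Take $\gamma_\iota$ and $U_\iota$ from Lemma~\ref{lem:parallel} with $\eta=D/N^2$, and choose compact sets $G_\iota\subseteq\gamma_\iota^{-1}(U_\iota)$ with $|G_\iota|\geq3D/4$. Perform the construction on $\gamma_\iota$ with $m$ so large that $Ns\leq\delta_n$ and that $B(z_k,Ns)\subseteq U_\iota$ whenever $J_k$ meets $G_\iota$. For a residue class $c$ modulo $2N$, let $\B_{\iota,c}$ consist of the balls $B(z_k,Ns)$ such that $k\equiv c$ and $J_k$ meets $G_\iota$.

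For every $f\in\mathcal F$ and $\iota<\lambda$,
$$\Bigl|A(f,\gamma_\iota)\cap G_\iota\cap\bigcup\nolimits_kJ_k\Bigr|\geq\frac{3D}4-\frac D{100}-\frac D{N^2}\geq\frac D2.$$
So there is a class $c_f(\iota)$ such that $\B_{\iota,c_f(\iota)}$ $N$-catches $f$. Let $\mathcal C$ be given by (S3), with $Z$ the set of the $2N$ classes. Any $2N$ distinct members of $\mathcal C$ take all possible values at some $\iota$. Hence fewer than $2N$ members of $\mathcal C$ differ from $c_f$ at every point. Since $\mathcal F$ has fewer than $2^\lambda$ elements, there is $c\in\mathcal C$ which agrees with each $c_f$ at some point. The family $\B_n=\bigcup_{\iota<\lambda}\B_{\iota,c(\iota)}$ is as required, because the sets $U_\iota$ are disjoint.
\end{proof}

\section{The indices of spaces of Lipschitz functions}\label{sec:lower}

The perturbations will be made with the usual logarithmic cut-off. Let $Q>1$ and let $B(z,r_z)$, $z\in Z$, be pairwise disjoint balls. Define
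$$\chi_z(w)=\min\Bigl\{1,\max\Bigl\{0,\frac{\log(r_z/d(w,z))}{\log Q}\Bigr\}\Bigr\},\qquad\chi_z(z)=1.$$
Given Lipschitz functions $v$ and $V_z$, $z\in Z$, their \emph{gluing} is
$$\tilde v=v+\sum_{z\in Z}\chi_z\cdot\bigl(V_z-v-(V_z-v)(z)\bigr).$$
It depends linearly on $(v,(V_z))$, and $\tilde v=v$ if $V_z=v$ for all $z$. Moreover, $\tilde v=v$ outside the balls, and $\tilde v-V_z$ is constant on $B(z,r_z/Q)$.

\begin{lemma}\label{lem:glue}
If $\|v\|\leq a$ and $\|V_z\|\leq a$ for all $z$, then $\|\tilde v\|\leq a+2a/\log Q$ and $|\tilde v-v|\leq2a\sup_zr_z$.
\end{lemma}

\begin{proof}
We may assume that $V_z(z)=v(z)$. Then $|(V_z-v)(w)|\leq2a\,d(w,z)$, which gives the second estimate. For the first one, suppose that there is a single ball, and write $V=V_z$ and $\chi=\chi_z$. If $d(w,z)\leq d(w',z)$, then
\begin{align*}
\tilde v(w)-\tilde v(w')={}&(1-\chi(w'))\,(v(w)-v(w'))+\chi(w')\,(V(w)-V(w'))\\
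&+(\chi(w)-\chi(w'))\,(V-v)(w).
\end{align*}
The first line is at most $a\,d(w,w')$ in absolute value. The inequality $\log u\leq u-1$ gives
$$0\leq(\chi(w)-\chi(w'))\,d(w,z)\leq d(w,w')/\log Q,$$
which controls the second line.

In general, the same bound holds for $w,w'$ unless they lie in two different balls. In that case any path from $w$ to $w'$ passes through a point outside all the balls, by connectedness. Split the path at that point and let its excess tend to zero.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\mathcal F\subseteq S_X$ have cardinality less than $\theta(M)$, let $g\in B_X$ and let $p\geq2$ be an integer. Then there are $h_1,\dots,h_p\in B_X$ such that
$$\Bigl\|\frac1p\sum_{i=1}^ph_i-g\Bigr\|\leq\frac4p\qquad\text{and}\qquad\|f+h_i\|=2\quad(f\in\mathcal F,\ 1\leq i\leq p).$$
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the balls.} Put $a_j=1-2^{-j}/p$ for $j\geq0$. For $j\geq1$, choose integers $Q_j\geq2$ with $4/\log Q_j\leq a_j-a_{j-1}$. Define
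$$N_0=10,\qquad K_j=N_{j-1}^2,\qquad N_j=K_jQ_j.$$
Then $\sum_{k>j}1/K_k\leq2/N_j^2$. Let $\mathcal P$ be given by Proposition~\ref{prop:pairs}. Take a sequence $(P_j,i_j)_{j\geq1}$ in which each element of $\mathcal P\times\{1,\dots,p\}$ occurs infinitely often. Choose $0<\delta_j\leq2^{-j}$ with $2\delta_j\leq\ell(P_k)$ for all $k\leq j$.

For each $P\in\mathcal P$, each $i$ and each $(x,y)\in P$, apply Proposition~\ref{prop:catch} to $(x,y)$ and to the numbers $N_j,\delta_j$ with $(P_j,i_j)=(P,i)$. This gives a family $\B_j^{x,y}$ for every $j$ and every $(x,y)\in P_j$. Its balls lie in $B(x,3\ell(P_j))$. Hence
$$\B_j=\bigcup_{(x,y)\in P_j}\B_j^{x,y}$$
is a family of pairwise disjoint balls of radii at most $\delta_j$.

\emph{Step 2. Construction of the functions.} We define functions $h_i^j$ on $M$, for $j\geq0$, such that
\begin{equation}\label{eq:inv}
\|h_i^j\|\leq a_j,\qquad\Bigl\|\frac1p\sum_ih_i^j-g\Bigr\|\leq\frac3p+a_j-a_0.
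\end{equation}
Start with $h_i^0=a_0g$. At stage $j\geq1$, for $B(z,r)\in\B_j^{x,y}$, put
$$V_{z,i}=\begin{cases}a_{j-1}\,d(x,\cdot)&\text{if }i=i_j,\\ a_{j-1}\,g&\text{if }i\neq i_j.\end{cases}$$
Then $\|V_{z,i}\|\leq a_{j-1}$ and $\|\frac1p\sum_iV_{z,i}-g\|\leq(1-a_{j-1})+2/p\leq3/p$. Let $h_i^j$ be the gluing of $h_i^{j-1}$ and the functions $V_{z,i}$ on the \emph{shrunken} balls $B(z,r/K_j)$, with $Q=Q_j$.

By linearity, $\frac1p\sum_ih_i^j-g$ is the gluing of $\frac1p\sum_ih_i^{j-1}-g$ and the functions $\frac1p\sum_iV_{z,i}-g$. All the norms involved are at most $2$. So Lemma~\ref{lem:glue} increases each of the bounds by at most $4/\log Q_j$, and \eqref{eq:inv} follows.

The same lemma gives $|h_i^j-h_i^{j-1}|\leq2\delta_j$. So $h_i^j$ converges uniformly to a function $h_i$. By \eqref{eq:inv}, $\|h_i\|\leq1$ and $\|\frac1p\sum_ih_i-g\|\leq4/p$.

\emph{Step 3. Orthogonality.} Fix $f\in\mathcal F$, an index $i$ and $\eps>0$. Choose $P\in\mathcal P$ and $(x,y)\in P$ with $f(y)-f(x)>(1-\eps)D$, where $D=d(x,y)$. There are infinitely many $j$ such that $(P_j,i_j)=(P,i)$ and $\B_j^{x,y}$ $N_j$-catches $f$ at $(x,y)$. Take such a $j$, write $N=N_j$, and let $\gamma$ be a path that witnesses this. Thus $e(\gamma)\leq D/N^2$, and the set
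$$E=A(f,\gamma)\cap\gamma^{-1}(\B_j^{x,y}/N)$$
has measure at least $D/(4N)$. Let $u(t)=d(x,\gamma(t))$. By \eqref{eq:steep} and by the construction, almost everywhere on $E$ we have
\begin{equation}\label{eq:onE}
(f\circ\gamma)'\geq1-100(\eps+N^{-2}),\qquad(h_i^j\circ\gamma)'=a_{j-1}u'.
\end{equation}

We show that the later stages affect only a small part of $E$. The functions $h_i$ and $h_i^j$ agree outside the open set $U=\bigcup_{k>j}\B_k/K_k$. Let $k>j$, let $B(z,r)\in\B_k$, and suppose that $\gamma$ meets $B(z,r/K_k)$. Since $2r\leq\ell(P)\leq D$, the path is not contained in $B(z,r)$. So it spends time at least $r/2$ in $B(z,r)$. The balls of $\B_k$ are disjoint, so the radii of all such balls add up to at most $2L(\gamma)\leq4D$. The diameters of the corresponding shrunken balls therefore add up to at most $8D/K_k$. By Lemma~\ref{lem:basic}(2),
$$T_\gamma(U)\leq e(\gamma)+\sum_{k>j}\frac{8D}{K_k}\leq\frac{17D}{N^2}.$$
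Moreover, $1-u'$ is non-negative and has integral $e(\gamma)$. So $u'\geq1-N^{-1/2}$ outside a set of measure at most $DN^{-3/2}$.

For large $j$ we have $17N^{-2}+N^{-3/2}<1/(4N)$. Then, on a subset of $E$ of positive measure, both $(h_i\circ\gamma)'=(h_i^j\circ\gamma)'$ and $u'\geq1-N^{-1/2}$ hold. Together with \eqref{eq:onE}, this yields
$$\|f+h_i\|\geq1-100(\eps+N_j^{-2})+a_{j-1}\bigl(1-N_j^{-1/2}\bigr).$$
Letting first $j\to\infty$ and then $\eps\to0$, we conclude that $\|f+h_i\|=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} shows that $\pDau(X)\geq\theta(M)$, and Proposition~\ref{prop:upper} shows that $\oct(X)\leq\theta(M)$. Now apply \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Fix distinct $x,y\in C$ and a point $w\in C$ outside the line through them. For $0<t<1$, put $x_t=(1-t)x+tw$ and $y_t=(1-t)y+tw$. Consider the polygonal path through $x,x_t,y_t,y$. As $t\to0$, its excess and the lengths of its first and last segments tend to $0$.

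The middle segments $[x_t,y_t]$ are pairwise disjoint. A curve has finite $\Ha$-measure, so it meets all but countably many of them in null sets. Hence all curves are avoidable.

Suppose that $C$ is not separable and that $\Gamma\subseteq C$ is closed with $\dens(\Gamma)<\dens(C)$. Then $w$ can be chosen outside the closed affine hull of $\Gamma\cup\{x,y\}$, and the middle segments miss $\Gamma$. Thus $\lambda(C)=\dens(C)$ in all cases, and the four indices of $X=\Lip(C)$ equal $2^{\dens(C)}$. This is also $\dens(X)$, because $\Dau(X)\leq\dens(X)\leq|X|\leq2^{\dens(C)}$.

Finally, let $T\neq0$ be an operator on $X$ whose range has density less than $\dens(X)$, and let $\eps>0$. Choose $\phi\in S_{X^*}$ and $g_0\in B_X$ with $\phi(Tg_0)>\|T\|-\eps$. The slice $\{g\in B_X\colon\phi(Tg)>\|T\|-\eps\}$ contains some $h$ with $\|f+h\|=2$ for all $f$ in a dense subset of the unit sphere of $T(X)$, hence for all $f$ in that sphere. Then $\|h+Th\|=1+\|Th\|>1+\|T\|-\eps$.
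\end{proof}

\section{Dual spaces and \texorpdfstring{$\ell_\infty$}{l-infinity}-sums}\label{sec:dual}

Let $I$ be an infinite set and let $\Omega=\{0,1\}^I$ carry the usual product measure. For $N\in\N$, let $\pi_1,\dots,\pi_N\colon\Omega^N\to\Omega$ be the coordinate projections. We define $X_N$ as $L_\infty(\Omega)\times L_\infty(\Omega^N)$ with the norm
$$\|(u,w)\|=\max\Bigl\{\|u\|_\infty,\ \|w\|_\infty,\ \max_{j\leq N}\|w-u\circ\pi_j\|_\infty\Bigr\}.$$
We call $u$, $w$ and the functions $w-u\circ\pi_j$ the \emph{components} of $(u,w)$. The maps $u\mapsto u\circ\pi_j$ are weak$^*$ continuous. So, by listing the components, we identify $X_N$ isometrically with a weak$^*$ closed subspace of an $\ell_\infty$-sum of $N+2$ $L_\infty$-spaces. Hence $X_N$ is a dual space, with a separable predual when $I$ is countable.

\begin{proposition}\label{prop:XN}\leavevmode
\begin{enumerate}
\item $X_N$ has the Daugavet property. If $I$ is uncountable, then $\pDau(X_N)\geq|I|$.
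\item Consider the unit vectors $x_N=(1,1)$ and $y_N=(1,1/2)$. If $z_1,\dots,z_N\in B_{X_N}$ satisfy $\|y_N-z_i\|>7/4$, then every convex combination of them is at distance at least $3/4$ from $x_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x=(u,w)\in B_{X_N}$ and $p\in\N$. Take a set $H\subseteq I$ of $4p$ coordinates and $4p$ disjoint cylinders $S_i^k\subseteq\Omega$, for $i\leq p$ and $k\leq4$, each obtained by fixing the coordinates in $H$. Let $S_i=\bigcup_kS_i^k$ and $T_i=\bigcup_j\pi_j^{-1}(S_i)$. Define $z_i=(u_i,w_i)$ by
$$u_i=\begin{cases}1&\text{on }S_i^1,\\-1&\text{on }S_i^2,\\0&\text{on }S_i^3\cup S_i^4,\\u&\text{off }S_i,\end{cases}\qquad
w_i=\begin{cases}1&\text{on }(S_i^3)^N,\\-1&\text{on }(S_i^4)^N,\\0&\text{on the rest of }T_i,\\w&\text{off }T_i.\end{cases}$$
At each point of $T_i$, one of $w_i$ and $u_i\circ\pi_j$ vanishes. Off $T_i$, both are unchanged. Hence $\|z_i\|\leq1$. Each point of $\Omega$ lies in at most one $S_i$, and each point of $\Omega^N$ lies in at most $N$ of the sets $T_i$. Therefore $\|\frac1p\sum_iz_i-x\|\leq2N/p$.

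The first component of $z_i$ equals $1$ on $S_i^1$ and $-1$ on $S_i^2$. All the others equal $1$ on $(S_i^3)^N$ and $-1$ on $(S_i^4)^N$. Let $y\in S_{X_N}$ and $\eps>0$. Some component of $y$ has constant sign and modulus greater than $1-\eps$ on a set $E$ of positive measure. We get $\|y+z_i\|>2-\eps$ for all $i$, provided that $E$ meets in positive measure all the sets $S_i^k$, or all the sets $(S_i^k)^N$, according as $E\subseteq\Omega$ or $E\subseteq\Omega^N$. To ensure this, approximate $E$ closely enough in measure by a set depending on finitely many coordinates of $I$, and take $H$ disjoint from those coordinates. This proves the Daugavet property.

Now suppose that $I$ is uncountable and that $Y\subseteq S_{X_N}$ has cardinality less than $|I|$. Each measurable function depends, up to a null set, on countably many coordinates. So we can choose $H$ such that no component of a member of $Y$ depends on the coordinates in $H$. The condition on $E$ then holds for all $y\in Y$ and all $\eps$, by independence. Hence $\|y+z_i\|=2$ for all $y\in Y$.

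(2) Write $z_i=(u_i,w_i)$. All components of $y_N$ but the first have modulus $1/2$. So $u_i<-3/4$ on a set $A_i$ of positive measure. Then $w_i\leq u_i\circ\pi_i+1<1/4$ almost everywhere on $\pi_i^{-1}(A_i)$. Thus all the functions $w_i$ are smaller than $1/4$ almost everywhere on $A_1\times\dots\times A_N$, and the same is true of their convex combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $X=(\bigoplus_NX_N)_{\ell_\infty}$. The Daugavet property is stable under $\ell_\infty$-sums \cite{woj}, so $\Dau(X)\geq\omega$. Let $x=(x_N)_N$, let $\tilde y_N$ be $y_N$ placed in the $N$-th coordinate, and put
$$G=\{z\in B_X\colon\|\tilde y_N-z\|>7/4\text{ for all }N\}.$$
If $z\in G$, then its $N$-th coordinate is at distance greater than $7/4$ from $y_N$, because the other coordinates of $\tilde y_N-z$ have norm at most $1$. Apply Proposition~\ref{prop:XN}(2) in the $N$-th coordinate. It shows that each convex combination of $N$ elements of $G$ is at distance at least $3/4$ from $x$. Since $N$ is arbitrary, $x$ is not in the closed convex hull of $G$. By the Hahn--Banach theorem, some slice of $B_X$ misses $G$. Thus the family $\{-\tilde y_N\colon N\in\N\}$ witnesses that $X$ fails the $\omega$-Daugavet property, and $\Dau(X)=\omega$.

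For countable $I$, the space $X$ is the dual of an $\ell_1$-sum of countably many separable spaces, which gives (1). For (2), take $I$ uncountable with $|I|>\kappa$.
\end{proof}

\section{The possible values of the two indices}\label{sec:range}

Let $\tau$ be an uncountable cardinal and let $K=\{0,1\}^\tau$, with its product measure $m$. Fix a dense open set $O\subseteq K$ with $m(O)<1$, and put
$$\phi(w)=\int_Ow\,dm-\int_{K\setminus O}w\,dm\qquad(w\in C(K)).$$
This functional has norm one and does not attain its norm. Indeed, if $\|w\|\leq1$ and $\phi(w)=1$, then $w=1$ on $O$, hence on $K$, and so $\phi(w)=2m(O)-1<1$.

Each continuous function on $K$ depends on countably many coordinates. So, given $Y\subseteq C(K)$ with $|Y|<\tau$ and $p\in\N$, there are $2p$ disjoint clopen sets $D_1^\pm,\dots,D_p^\pm$, of arbitrarily small measure, on each of which every $y\in Y$ takes all its values. We say that such sets are \emph{adapted} to $Y$.

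\begin{lemma}\label{lem:bumps}
Let $Y\subseteq C(K)$ with $|Y|<\tau$, let $w\in C(K)$ with $\|w\|<1$ and let $p\in\N$. There are $w^1,\dots,w^p\in B_{C(K)}$ such that $\phi(w^i)=\phi(w)$, $\|\frac1p\sum_iw^i-w\|\leq3/p$ and $\|y+w^i\|=\|y\|+1$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Fix $e\in B_{C(K)}$ with $\phi(e)>1/2$. Take sets $D_i^\pm$ adapted to $Y$. Put $w^i=\pm1$ on $D_i^\pm$ and $w^i=w+c_ie$ elsewhere. If the sets have small enough measure, then we can get $\phi(w^i)=\phi(w)$ with $|c_i|\leq\min\{1-\|w\|,1/p\}$. The other properties follow.
\end{proof}

\begin{proposition}\label{prop:mu}
For every cardinal $\mu$ with $2\leq\mu\leq\tau$, there is a Banach space $X$ with $\pDau(X)=\mu$ and $\Dau(X)\geq\tau$.
\end{proposition}

\begin{proof}
If $\mu$ is finite, let $\nu$ be the normalised counting measure on $\mu$ and put $q=\mu$. Otherwise, let $\nu$ be the $\{0,1\}$-valued finitely additive measure given by a uniform ultrafilter on $\mu$, and put $q=1$. In both cases, at most $q$ members of a disjoint family of subsets of $\mu$ have positive measure. Let $X$ be the closed subspace of
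$$\ell_\infty(\mu,C(K))\oplus_\infty\ell_\infty(K^\mu,C(K))$$
formed by the pairs $z=((x_j)_{j<\mu},(w_s)_{s\in K^\mu})$ such that
\begin{equation}\label{eq:constraint}
\phi(w_s)=\int_\mu x_j(s_j)\,d\nu(j)\qquad\text{for every }s=(s_j)\in K^\mu.
\end{equation}

\emph{Step 1. $X$ fails the $\mu$-perfect Daugavet property.} Fix $e\in C(K)$ with $\phi(e)=1$ and $\|e\|<2$. For $k<\mu$, let $y^k\in S_X$ be given by $x_k=1$, $x_j=0$ for $j\neq k$, and $w_s=\nu(\{k\})e$ for all $s$. All coordinates of $y^k$ other than the $k$-th have norm at most $\|e\|/2<1$. Suppose that $z=((x_j),(w_s))\in B_X$ satisfies $\|y^k+z\|=2$ for all $k$. Then $\|1+x_k\|=2$, so $x_k(s_k)=1$ for some $s_k\in K$. For $s=(s_k)$, equation \eqref{eq:constraint} gives $\phi(w_s)=1$, which is impossible.

\emph{Step 2.} Let $Y\subseteq S_X$ with $|Y|<\tau$, let $J\subseteq\mu$ be non-empty and let $0<a\leq1$. Assume that $a<1$ or $\nu(J)<1$. We claim that every slice of $B_X$ contains some $z'$ such that
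\begin{equation}\label{eq:claim}
\|y+z'\|\geq\max\Bigl\{a+\sup_{j\in J}\|y_j\|,\ 1+\sup_s\|v_s\|\Bigr\}\qquad\text{for all }y=((y_j),(v_s))\in Y.
\end{equation}
Let $z=((x_j),(w_s))\in X$ with $\|z\|<1$, and let $p\in\N$. For $j\in J$, take sets $D_{j,1}^\pm,\dots,D_{j,p}^\pm$ adapted to the $j$-th coordinates of the members of $Y$. Put $x_j^i=\pm a$ on $D_{j,i}^\pm$ and $x_j^i=x_j$ elsewhere. For $j\notin J$, put $x_j^i=x_j$. Then $\|\frac1p\sum_ix_j^i-x_j\|\leq2/p$ for all $j$.

Fix $s\in K^\mu$. The numbers $b_i=\int_\mu x_j^i(s_j)\,d\nu(j)$ satisfy
$$|b_i|\leq\nu(J)\max\{a,\|z\|\}+(1-\nu(J))\|z\|<1.$$
The sets $\{j\in J\colon s_j\in D_{j,i}^+\cup D_{j,i}^-\}$, for $i\leq p$, are disjoint. So $b_i=\phi(w_s)$ for all but at most $q$ indices $i$. Apply Lemma~\ref{lem:bumps} to $w_s$ and to the $s$-th coordinates of the members of $Y$, obtaining $w_s^1,\dots,w_s^p$. For each exceptional $i$, replace $w_s^i$ by one of the functions which the lemma gives for an element of the open unit ball at which $\phi$ takes the value $b_i$. Then $\phi(w_s^i)=b_i$ for all $i$, and $\|\frac1p\sum_iw_s^i-w_s\|\leq(3+2q)/p$.

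The vectors $((x_j^i),(w_s^i))$ belong to $B_X$ and satisfy \eqref{eq:claim}, and their average is within $(3+2q)/p$ of $z$. This proves the claim.

\emph{Step 3.} Taking $J=\mu$ and $a$ close to $1$ in \eqref{eq:claim}, we get $\Dau(X)\geq\tau$.

Now let $Y\subseteq S_X$ be non-empty with $|Y|<\mu$. For each $y\in Y$, choose a non-empty countable set $J_y\subseteq\mu$ with $\sup_{j\in J_y}\|y_j\|=\sup_{j<\mu}\|y_j\|$. If the supremum is attained, take a singleton. If it is not, take a sequence along which the norms converge to it, and pass to a subsequence with $\nu(J_y)=0$. The set $J=\bigcup_{y\in Y}J_y$ satisfies $\nu(J)<1$. Indeed, it has fewer than $\mu$ elements when $\mu\neq\omega$, and it is a finite union of null sets when $\mu=\omega$. So \eqref{eq:claim} with $a=1$ gives $\|y+z'\|=2$ for all $y\in Y$. Together with Step 1, this shows that $\pDau(X)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
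If $\mu=1$, take $L_1(\{0,1\}^\kappa)$ \cite[Theorem 7.1 and Proposition 7.3]{almr}. Let $\mu\geq2$. There is a space $Z$ with $\pDau(Z)=\Dau(Z)=\kappa$. For uncountable $\kappa$ one can take $C(\{0,1\}^\kappa)$, and for $\kappa=\omega$ the space of continuous functions on the Gleason cover of the Cantor set \cite[Theorem 4.5, Propositions 5.8 and 5.12]{almr}. Let $X$ be given by Proposition~\ref{prop:mu} with $\tau=\kappa^+$.

Each of the two indices of $X\oplus_\infty Z$ is the minimum of the corresponding indices of $X$ and $Z$ \cite[Proposition 6.3]{almr}. This includes finite values, since every slice of $B_X\times B_Z$ contains a product of slices. Hence $\pDau(X\oplus_\infty Z)=\mu$ and $\Dau(X\oplus_\infty Z)=\kappa$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\begin{remark}
Every non-degenerate segment in an $\R$-tree is unavoidable, so the indices of $\Lip(M)$ equal $\cofN$ for all non-trivial $\R$-trees, whatever their density. By Corollary~\ref{cor:convex}, $\Dau(\Lip(\R^2))=\mathfrak c$. We have $\cofN=\mathfrak c$ under Martin's axiom and $\cofN<\mathfrak c$ in the Sacks model \cite[Section 11]{blass}. So the equality $\Dau(\Lip(\R))=\Dau(\Lip(\R^2))$ is independent of ZFC.
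\end{remark}

\begin{remark}
Let $X$ be the dual space built in the proof of Theorem~\ref{thm:dual}, and let $\mathcal U$ be a free ultrafilter on $\N$. The ultrapower $X_{\mathcal U}$ fails the Daugavet property. Indeed, let $\tilde x_N$ be $x_N$ placed in the $N$-th coordinate. By Proposition~\ref{prop:XN}(2), the class of $(\tilde x_N)$ is not in the closed convex hull of the vectors of $B_{X_{\mathcal U}}$ at distance greater than $7/4$ from the class of $(\tilde y_N)$. The first Daugavet space with such ultrapowers was found in \cite{kw}, in answer to a question from \cite{bksw}.
\end{remark}

The spaces of Proposition~\ref{prop:mu} depend on a functional which does not attain its norm, so that construction does not produce dual spaces in any evident way.

\begin{question}
Does every dual space with the Daugavet property have the perfect Daugavet property?
\end{question}

For duals of separable spaces we have met the values $1$, $\omega$, $\cofN$ and $\mathfrak c$.

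\begin{question}
Which other cardinal characteristics of the continuum are of the form $\Dau(E^*)$ with $E$ separable?
\end{question}

The remaining Questions 11.5--11.8 of \cite{almr} concern reaping numbers of compact spaces, and they are not addressed here.

\begin{thebibliography}{99}

\bibitem{almr} A. Avil\'es, J. Langemets, M. Mart\'in and A. Rueda Zoca, \emph{Transfinite Daugavet property}, arXiv:2604.14102 (2026).

\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

\bibitem{bksw} D. Bilik, V. Kadets, R. Shvidkoy and D. Werner, \emph{Narrow operators and the Daugavet property for ultraproducts}, Positivity 9 (2005), 45--62.

\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of set theory, Springer, 2010, 395--489.

\bibitem{bbi} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

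\bibitem{burke} M. R. Burke, \emph{Weakly dense subsets of the measure algebra}, Proc. Amer. Math. Soc. 106 (1989), 867--874.

\bibitem{cll} S. Ciaci, J. Langemets and A. Lissitsin, \emph{A characterization of Banach spaces containing $\ell_1(\kappa)$ via ball-covering properties}, Israel J. Math. 253 (2023), 359--379.

\bibitem{ckp} J. Cicho\'n, A. Kamburelis and J. Pawlikowski, \emph{On dense subsets of the measure algebra}, Proc. Amer. Math. Soc. 94 (1985), 142--146.

\bibitem{davies} R. O. Davies, \emph{Covering the plane with denumerably many curves}, J. London Math. Soc. 38 (1963), 433--438.

\bibitem{eng} R. Engelking, \emph{General topology}, Heldermann, 1989.

\bibitem{gpr} L. Garc\'ia-Lirola, A. Proch\'azka and A. Rueda Zoca, \emph{A characterisation of the Daugavet property in spaces of Lipschitz functions}, J. Math. Anal. Appl. 464 (2018), 473--492.

\bibitem{ikw} Y. Ivakhno, V. Kadets and D. Werner, \emph{The Daugavet property for spaces of Lipschitz functions}, Math. Scand. 101 (2007), 261--279.

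\bibitem{kmrw} V. Kadets, M. Mart\'in, A. Rueda Zoca and D. Werner, \emph{Banach spaces with the Daugavet property}, monograph, 2025.

\bibitem{kw} V. Kadets and D. Werner, \emph{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. 132 (2004), 1765--1773.

\bibitem{kkr} S. Kalmykov, L. V. Kovalev and T. Rajala, \emph{Removable sets for intrinsic metric and for holomorphic functions}, J. Anal. Math. 139 (2019), 751--772.

\bibitem{ls} G. Leobacher and A. Steinicke, \emph{Exception sets of intrinsic and piecewise Lipschitz functions}, J. Geom. Anal. 32 (2022), article 118.

\bibitem{rz} A. Rueda Zoca, \emph{Transfinite octahedrality in spaces of operators}, arXiv:2609.24414 (2026).

\bibitem{woj} P. Wojtaszczyk, \emph{Some remarks on the Daugavet equation}, Proc. Amer. Math. Soc. 115 (1992), 1047--1052.

\end{thebibliography}

\end{document}
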